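\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp existence range for a lower critical Choquard equation]
{The sharp existence range for a Choquard equation with lower critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
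We study the equation
\[
-\Delta u+\Bigl(1-\frac{\mu}{\nu^2+|x|^2}\Bigr)u
=\bigl(I_\alpha*|u|^{\frac{N+\alpha}{N}}\bigr)|u|^{\frac\alpha N-1}u\quad\text{in }\RN,
\]
with $N\ge3$, $\alpha\in(0,N)$ and $\nu>0$. Let $\mu_*=\frac{N^2(N-2)}{4(N+1)}$. We prove that a ground state exists for every $\mu>\mu_*$, with no further assumption. For $\nu\ge\nu_0(N,\alpha)$ this range is exact: if $\mu\le\mu_*$, there is no nontrivial solution in $H^1(\RN)$, whatever its sign or energy. For small $\nu$ no single threshold exists, since intervals of existence and of nonexistence alternate below $\mu_*$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns real valued solutions $u\in H^1(\RN)$ of
\begin{equation}\label{eq}
-\Delta u+u-\mu Wu=(I_\alpha*|u|^p)|u|^{p-2}u,\qquad
W(x)=\frac1{\nu^2+|x|^2},\quad p=\frac{N+\alpha}N,
\end{equation}
where $N\ge3$, $\mu\in\R$, $\nu>0$, and the Riesz kernel of order $\alpha\in(0,N)$ is
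\[
I_\alpha(x)=\frac{a_\alpha}{|x|^{N-\alpha}},\qquad
a_\alpha=\frac{\Gamma(\frac{N-\alpha}2)}{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)}.
\]
We refer to \cite{guide} for the origin and the theory of Choquard equations. The exponent $p$ is the lower critical one for the Hardy--Littlewood--Sobolev inequality, and compactness can be lost by spreading to infinity.

Solutions are the critical points of $J=\frac12Q-\frac1{2p}G$, where
\[
Q(u)=Q_\mu(u)=\int_{\RN}|\nabla u|^2+u^2-\mu Wu^2,\qquad
G(u)=\int_{\RN}(I_\alpha*|u|^p)|u|^p .
\]
A \emph{ground state} is a solution that minimizes $J$ among all nontrivial solutions. We set
\[
c_{\mu,\nu}=\inf_{G=1}Q,\qquad c_\infty=\inf_{G(u)=1}\|u\|_2^2,\qquad
\mu_H=\frac{(N-2)^2}4,\qquad\mu_*=\frac{N^2(N-2)}{4(N+1)},
\]
and we denote by $\mu^\nu=\lambda_1<\lambda_2\le\cdots$ the eigenvalues of $-\Delta\vp+\vp=\lambda W\vp$ in $H^1(\RN)$. The form $Q$ is positive definite exactly when $\mu<\mu^\nu$.

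Moroz and Van Schaftingen \cite{MVS} proved that $c_{\mu,\nu}\le c_\infty$, that $c_{\mu,\nu}$ is attained when this inequality is strict, and that it is strict for $\mu>\mu_*$. They excluded nontrivial solutions for $\mu<\mu_H$ and asked, for $\nu=1$, what happens in $[\mu_H,\mu_*]$.

Cassani, Van Schaftingen and Zhang \cite{CVZ} introduced the threshold $\mu_\nu=\sup\{\mu:c_{\mu,\nu}=c_\infty\}$, which lies in $[\mu_H,\mu_*]$ and below $\mu^\nu$. They showed that $c_{\mu,\nu}$ yields a positive ground state for $\mu_\nu<\mu<\mu^\nu$ and is not attained for $\mu<\mu_\nu$. They also found a sign changing ground state for $\mu>\max\{\mu^\nu,\mu_*\}$, provided that either $N\ge4$, or $N=3$, $\alpha>\frac32$ and $\mu$ is none of the $\lambda_k$. The remaining cases are the subject of their Problems 1--6. (We use the numbering of the arXiv version.)

Later work on the lower critical exponent includes weighted systems \cite{ZDZZ} and perturbed nonlinearities \cite{VSX,MM,MW}. For the latter, thresholds for ground states are known, and so is the convergence of rescaled ground states to Hardy--Littlewood--Sobolev optimizers \cite{MM,MW}. For \eqref{eq} itself we know of no improvement of the ranges above, and of no result that excludes all nontrivial solutions for some $\mu>\mu_H$.

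Our first two results determine the existence range for large $\nu$. They hold, like all the others, for every $N\ge3$ and $\alpha\in(0,N)$.

\begin{theorem}\label{T1}
For every $\nu>0$ and every $\mu>\mu_*$, equation \eqref{eq} has a ground state. It can be taken positive if $\mu<\mu^\nu$, and it changes sign if $\mu\ge\mu^\nu$.
\end{theorem}

\begin{theorem}\label{T2}
There is $\nu_0=\nu_0(N,\alpha)$ such that, for $\nu\ge\nu_0$, equation \eqref{eq} has a nontrivial solution if and only if
\[
\mu>\frac{N^2(N-2)}{4(N+1)} .
\]
In particular $\mu_\nu=\mu_*$ for $\nu\ge\nu_0$.
\end{theorem}

Theorem~\ref{T1} answers \cite[Problems 5 and 6]{CVZ} affirmatively. Theorem~\ref{T2} includes the endpoint $\mu=\mu_*$ and assumes no sign, symmetry or energy bound. The next result shows that its hypothesis on $\nu$ cannot be dropped.

\begin{theorem}\label{T3}
For $\nu<1$ let $T=\log(1/\nu)$.
\begin{enumerate}
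\item[(i)] For each $k\ge1$, $T^2(\lambda_k-\mu_H)\to k^2\pi^2$ as $\nu\to0$.
\item[(ii)] For each $\nu$ and $k$, equation \eqref{eq} has a ground state for all $\mu<\lambda_k$ close enough to $\lambda_k$.
\item[(iii)] Let $\mathcal C\subset[0,\infty)\setminus\{\pi,2\pi,\dots\}$ be compact. If $\nu$ is small enough, then \eqref{eq} has no nontrivial solution for $\mu=\mu_H+\theta^2/T^2$ with $\theta\in\mathcal C$.
\end{enumerate}
\end{theorem}

Hence $\mu^\nu<\mu_*$ for small $\nu$, and as $\nu\to0$ the interval $(\mu^\nu,\mu_*)$ contains arbitrarily many alternating intervals of existence and nonexistence. So the answers to \cite[Problems 3 and 4]{CVZ} are negative in general. Our last result concerns \cite[Problems 1 and 2]{CVZ}, which ask about solutions at and below $\mu_\nu$. Together with Theorem~\ref{T2}, it shows that the answers depend on $\nu$.

\begin{theorem}\label{T4}
Assume $\mu_\nu<\mu_*$, as is the case for small $\nu$. Then \eqref{eq} has a positive ground state for $\mu=\mu_\nu$, and a positive solution for all $\mu<\mu_\nu$ close enough to $\mu_\nu$.
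\end{theorem}

We obtain $\nu_0$ by compactness, so we do not decide the particular case $\nu=1$. The following questions remain.

\begin{problem}
What is the optimal $\nu_0(N,\alpha)$?
\end{problem}

\begin{problem}
Is there a nontrivial solution for $\mu=\mu^\nu$ when $\mu^\nu\le\mu_*$?
\end{problem}

\section{Proof of Theorem \ref{T1}}

Throughout the paper,
\[
\beta=\frac{N-\alpha}2=\frac{N(2-p)}2,\qquad q=\frac2{2-p}=\frac N\beta,\qquad \|u\|_*=G(u)^{\frac1{2p}},
\]
and $B_r$ is the ball of radius $r$ centred at $0$. We start from known facts.

\begin{lemma}[\cite{Lieb}, \cite{CLO}, {\cite[Theorems 1.1 and 1.2]{Li}}]\label{class}
One has $\|I_\alpha*|u|^p\|_q\le C\|u\|_2^p$. The positive solutions in $L^2_{\rm loc}(\RN)$ of $U^{2-p}=I_\alpha*U^p$ are exactly the \emph{bubbles}
\[
U_{L,x_0}(x)=\Lambda\Bigl(\frac L{L^2+|x-x_0|^2}\Bigr)^{N/2},\qquad L>0,\ x_0\in\RN,
\]
where $\Lambda=\Lambda(N,\alpha)$. They satisfy $\|U\|_2^2=c_\infty\|U\|_*^2$.
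\end{lemma}

By \cite[proof of Theorem 6]{MVS} and the strict rearrangement inequality,
\begin{equation}\label{HU}
\int|\nabla U_{L,x_0}|^2\ge\mu_*\int\frac{U_{L,x_0}^2}{|x|^2},\qquad\text{with equality if and only if }x_0=0.
\end{equation}

Let $\vp_j$ be eigenfunctions for the $\lambda_j$, with $\int W\vp_i\vp_j=\delta_{ij}$. They decay exponentially \cite[Section 3.1]{CVZ}. Let $E^-$ be the span of the $\vp_j$ with $\lambda_j\le\mu$, and let $E^+$ be its orthogonal complement in $H^1(\RN)$. These spaces are $Q$-orthogonal, $Q\le0$ on $E^-$, and $Q$ is coercive on $E^+$. The next lemma isolates the variational scheme of \cite{CVZ}.

\begin{lemma}\label{link}
If some $u^+\in E^+\setminus\{0\}$ satisfies $Q(u^+)<c_\infty\inf_{v\in E^-}\|u^++v\|_*^2$, then \eqref{eq} has a ground state.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.6]{CVZ}, $J$ satisfies the Palais--Smale condition at every level below $m_\infty=\frac{p-1}{2p}c_\infty^{p/(p-1)}$. On the finite dimensional space $Y=\R u^+\oplus E^-$ we have $Q\le c'\|\cdot\|_*^2$ with $c'<c_\infty$, so that $\sup_YJ<m_\infty$. Moreover $J\le0$ on $E^-$, $J\to-\infty$ at infinity in $Y$, and $J$ has a positive lower bound on a small sphere of $E^+$. The linking theorem \cite[Chapter 2]{Willem} (the mountain pass theorem if $E^-=\{0\}$) gives a nontrivial solution with $J<m_\infty$.

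Since $J=\frac{p-1}{2p}G\ge0$ on solutions, a minimizing sequence $(u_n)$ of nontrivial solutions converges, along a subsequence, to a solution. Suppose that the limit is $0$, and put $\tilde u_n=u_n/\|u_n\|_{H^1}$. Then $(-\Delta+1-\mu W)\tilde u_n\to0$ in $H^{-1}$. Multiplication by $W$ is compact from $H^1$ to $H^{-1}$, so a subsequence of $\tilde u_n$ converges to some $\vp\ne0$ in the kernel of this operator. Testing \eqref{eq} with $\vp$ gives $G'(\tilde u_n)\vp=0$. Hence $G(\vp)=0$, a contradiction.
\end{proof}

We shall not expand $G$ near a bubble. Instead we use the following lower bound.

\begin{lemma}\label{dual}
Let $\hat U_L=U_{L,0}/\|U_{L,0}\|_2$. Then $\int|u|\hat U_L\le c_\infty^{1/2}\|u\|_*$ for all $u\in L^2(\RN)$.
\end{lemma}

\begin{proof}
Let $U=U_{L,0}$. Then $G(U)=\|U\|_2^2$ and $c_\infty=\|U\|_2^{2-2/p}$. As $I_\alpha$ is positive definite,
\[
\int|u|^pU^{2-p}=\int|u|^p(I_\alpha*U^p)\le G(u)^{1/2}G(U)^{1/2}=\|u\|_*^p\|U\|_2 .
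\]
We conclude by H\"older's inequality, $\int|u|U\le(\int|u|^pU^{2-p})^{1/p}\|U\|_2^{2-2/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The case $\mu_*<\mu<\mu^\nu$ is in \cite{MVS,CVZ}. Let $\mu\ge\mu^\nu$. Testing \eqref{eq} with $\vp_1>0$ shows that every nontrivial solution changes sign.

Write $\hat U_L=u^++u^-$ with $u^\pm\in E^\pm$. The coefficients of $u^-$ are $\int W\vp_j\hat U_L=O(L^{-N/2})$. By \eqref{HU}, and since $\mu>\mu_*$ and $N\ge3$, for large $L$ we have $u^+\ne0$ and
\[
Q(u^+)=1+\frac1{L^2}\int\Bigl(\frac{\mu_*}{|x|^2}-\frac\mu{\nu^2L^{-2}+|x|^2}\Bigr)\hat U_1^2+O(L^{-N})\le1-cL^{-2}.
\]
Since $E^-$ is a finite dimensional subspace of $L^1$, there is $R$ such that $\int_{B_R}|v|\ge\int_{\RN\setminus B_R}|v|$ for all $v\in E^-$. This inequality persists with the radially decreasing weight $\hat U_L$. Therefore, uniformly in $v\in E^-$,
\[
c_\infty^{1/2}\|\hat U_L+v\|_*\ge\int_{B_R}(|v|-\hat U_L)\hat U_L+\int_{\RN\setminus B_R}(\hat U_L-|v|)\hat U_L\ge1-2\int_{B_R}\hat U_L^2\ge1-CL^{-N}.
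\]
As $u^++E^-=\hat U_L+E^-$, Lemma~\ref{link} applies for large $L$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We first show that solutions with $\mu\le\mu_*$ and $\nu\to\infty$ look like a bubble at their main scale. They may still carry a large amount of energy further out, and they may change sign. We then show that the error is too small to be compatible with the Pohozaev identity.

We write $K=I_\alpha*|u|^p$, $A_r=B_{2r}\setminus B_r$, $A_r^*=B_{4r}\setminus B_{r/2}$ and
\[
e(u)=|\nabla u|^2+u^2/|x|^2 ,
\]
so that $\int e(u)\le C\int|\nabla u|^2$ by Hardy's inequality.

\subsection{Identities and local estimates.}
By Lemma~\ref{class},
\begin{equation}\label{HLSloc}
\|I_\alpha*|u|^p\|_{L^q(B_r)}\le C\|u\|_{L^2(B_{2r})}^p+Cr^\beta\int_{|y|>2r}\frac{|u|^p}{|y|^{2\beta}}\ud y .
\end{equation}
The last integral can be estimated dyadically through H\"older's inequality, $\int_{A_r}|u|^p\le Cr^\beta\|u\|_{L^2(A_r)}^p$.

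For a solution, the right-hand side of \eqref{eq} is in $L^2$. So $u\in H^2(\RN)$, and the Pohozaev identity \cite[Proposition 11]{MVS} holds:
\begin{equation}\label{Poh}
\int|\nabla u|^2=\mu\int|x|^2W^2u^2\le\mu\int Wu^2 .
\end{equation}
In particular, nontrivial solutions require $\mu>\mu_H$, which we assume from now on. Testing \eqref{eq} with $u$ times a cutoff between $A_r$ and $A_r^*$ gives
\begin{equation}\label{loc}
\int_{A_r}|u|^p\int_{\RN}\frac{|u(y)|^p}{(r+|y|)^{2\beta}}\ud y\le C\int_{A_r}K|u|^p\le C(1+r^2)\int_{A_r^*}e(u),
\end{equation}
with $C=C(N,\alpha)$.

\begin{lemma}\label{tail}
For every $t>0$ there is $C_t=C_t(N,\alpha)$ such that every solution satisfies
\[
\int_{|x|>r}\frac{u^2}{|x|^2}\le t\int_{|x|>r/2}e(u)+\frac{C_t}{r^2}\qquad\text{for all }r\ge1 .
\]
\end{lemma}

\begin{proof}
Let $X=r^2\int_{A_r^*}e(u)$ and $u_r=r^{N/2}u(r\,\cdot)$. By \eqref{loc}, $\|u_r\|_{L^p(A_1)}^{2p}\le CX$. The inequalities of Ehrling and Young give
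\[
\int_{A_r}u^2=\int_{A_1}u_r^2\le tX+C_t\|u_r\|_{L^p(A_1)}^2\le2tX+C_t'.
\]
We divide by $r^2$, sum over the radii $2^jr$ and rename $t$.
\end{proof}

We also need a local Pohozaev identity. Such identities are a standard tool for critical nonlocal problems, see \cite{JLX,GMYZ}. In the following form the interaction term has a pointwise sign.

\begin{lemma}\label{locPoh}
Let $u\in H^1(\RN)$, let $\zeta\in C_c^\infty(\RN)$ be radial and nonincreasing, and put $\Phi_\zeta=\zeta(x\cdot\nabla u+\frac N2u)+\frac1p(x\cdot\nabla\zeta)u$. Then $\int K|u|^{p-2}u\,\Phi_\zeta=-\cI(\zeta)$, where
\[
\cI(\zeta)=\frac\beta{2p}\iint I_\alpha(x-y)|u(x)|^p|u(y)|^p\,\frac{(\zeta(x)-\zeta(y))(|y|^2-|x|^2)}{|x-y|^2}\ud x\ud y
\]
has a nonnegative integrand.
\end{lemma}

\begin{proof}
Let $F=|u|^p\in W^{1,2/p}(\RN)$. Then $p|u|^{p-2}u\,\Phi_\zeta=\operatorname{div}(\zeta Fx)-\beta\zeta F$. We symmetrize the double integral and integrate by parts along the vector field $(\zeta(x)x,\zeta(y)y)$ of $\R^{2N}$. This is legitimate because the derivative of $I_\alpha(x-y)$ along this field is $O(I_\alpha(x-y))$. The result is
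\[
\frac\beta{2p}\iint I_\alpha(x-y)F(x)F(y)\Bigl[2\frac{(\zeta(x)x-\zeta(y)y)\cdot(x-y)}{|x-y|^2}-\zeta(x)-\zeta(y)\Bigr]\ud x\ud y,
\]
and the bracket equals $(\zeta(x)-\zeta(y))(|x|^2-|y|^2)/|x-y|^2$.
\end{proof}

\subsection{Blow-down.}
In this subsection $u_n$ is a nontrivial solution of \eqref{eq} with parameters $\mu_n\le\mu_*$ and $\nu_n>0$, and $W_n$ is the corresponding weight.

\begin{lemma}\label{blow}
Assume that $r_n\to\infty$ and that, for some constant $M$,
\begin{equation}\label{good}
\int e(u_n)\min\Bigl\{\frac{|x|}{r_n},\frac{r_n}{|x|}\Bigr\}\le M\int_{A_{r_n}}W_nu_n^2 .
\end{equation}
Then $\nu_n=O(r_n)$. Along a subsequence, $v_n=r_n^{N/2}|u_n(r_n\cdot)|$ converges in $L^2_{\rm loc}(\RN)$ to a bubble $U$, and $\int|v_n^p-U^p|U^{2-p}\to0$.
\end{lemma}

\begin{proof}
Restricting the left-hand side of \eqref{good} to $A_{r_n}$ gives $\nu_n^2\le8Mr_n^2$. Let $a_n=\|u_n\|_{L^2(A_{r_n})}>0$ and $\tilde u_n=a_n^{-1}r_n^{N/2}u_n(r_n\cdot)$. Then $\int e(\tilde u_n)\min\{|x|,|x|^{-1}\}\le M$. So, along a subsequence, $\tilde u_n\to\tilde u$ weakly in $H^1_{\rm loc}(\RN\setminus\{0\})$ and strongly in $L^2_{\rm loc}(\RN)$, with
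\begin{equation}\label{growth}
\|\tilde u\|_{L^2(A_1)}=1,\qquad\int_{|x|>1}|x|^{-3}\tilde u^2\le M .
\end{equation}
By \eqref{loc}, $a_n^{2p-2}\int|\tilde u_n|^p(1+|y|)^{-2\beta}$ is bounded. Hence we may assume that $a_n\to a\in[0,\infty)$ and that the limit
\[
m=\lim_{S\to\infty}\lim_{n\to\infty}a_n^{2p-2}\int_{|y|>S}I_\alpha(y)|\tilde u_n|^p\ud y
\]
exists. Splitting the convolution at $|y|=S$, we find
\[
a_n^{2p-2}I_\alpha*|\tilde u_n|^p\to\tilde K:=I_\alpha*(a^{2p-2}|\tilde u|^p)+m\qquad\text{in }L^q_{\rm loc}(\RN).
\]
Since $r_n\to\infty$, the Laplacian and the potential disappear from the rescaled equation in $\RN\setminus\{0\}$. Thus $\tilde u=\tilde K|\tilde u|^{p-2}\tilde u$ almost everywhere.

It follows that $\tilde K\not\equiv0$, so $\tilde K$ has a positive lower bound on each ball. On any annulus containing $A_1$, the $H^1$ function $|\tilde u|$ therefore omits an interval $(0,c)$. The annulus is connected and $\tilde u\not\equiv0$ there, so $|\tilde u|>0$ almost everywhere. Hence $|\tilde u|^{2-p}=\tilde K\ge m$. As $N\ge3$, \eqref{growth} forces $m=0$, and then $a>0$. By Lemma~\ref{class}, $U=a|\tilde u|$ is a bubble. The last assertion follows from $m=0$.
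\end{proof}

\begin{lemma}\label{first}
Let $\e_n=\|\nabla u_n\|_2$. Assume that
\begin{equation}\label{hyp}
\e_n\to0\qquad\text{and}\qquad\int_{B_R}W_nu_n^2=o(\e_n^2)\quad\text{for each }R>0 .
\end{equation}
Then, along a subsequence, $\mu_n\to\mu_*$, $\nu_n\e_n\to0$, and $v_n=\e_n^{-N/2}|u_n(\cdot/\e_n)|$ satisfies
\[
\|\nabla(v_n-U)\|_2+\int|v_n^p-U^p|U^{2-p}\to0
\]
for a bubble $U$ centred at $0$. Assumption \eqref{hyp} holds whenever $\nu_n\to\infty$.
\end{lemma}

\begin{proof}
Suppose first that $\nu_n\to\infty$. On $B_{s\nu_n}$ we have $W_n\le s^2/|x|^2$, which gives the second part of \eqref{hyp}. With \eqref{Poh} and Lemma~\ref{tail}, it also gives $\e_n^2\le C(s^2+t)\e_n^2+C_t(s\nu_n)^{-2}$. Taking $s$ and $t$ small, we get $\e_n\to0$.

Now assume \eqref{hyp}. Let $(s_n)$ be such that $\int_{B_{s_n/\e_n}}W_nu_n^2\ge c\e_n^2$. Choose $R_n\to\infty$ with $\int_{B_{R_n}}W_nu_n^2=o(\e_n^2)$. The left-hand sides of \eqref{good}, summed over all dyadic radii, add up to at most $C\e_n^2$. So \eqref{good} holds, with a fixed $M$, for some $r_n\in[R_n/2,s_n/\e_n]$. The functions in Lemma~\ref{blow} have gradient norm $r_n\e_n$ and converge to a bubble. Hence $s_n\ge r_n\e_n\ge c'>0$ along a subsequence.

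In particular no such $(s_n)$ tends to $0$. Combining this with Lemma~\ref{tail}, we obtain
\begin{equation}\label{tight}
\lim_{s\to\infty}\limsup_{n\to\infty}\e_n^{-2}\int_{\{\e_n|x|\notin(1/s,s)\}}W_nu_n^2=0 .
\end{equation}
By \eqref{Poh} and \eqref{tight}, we can take for $s_n$ a large constant. Then $r_n\e_n$ stays between two positive constants. So, along a subsequence, $v_n$ converges to a bubble $U$ in the sense of Lemma~\ref{blow}, $\nu_n\e_n\to\sigma<\infty$ and $\mu_n\to\mu$. By \eqref{Poh}, \eqref{tight} and \eqref{HU},
\[
1=\mu\int\frac{|x|^2U^2}{(\sigma^2+|x|^2)^2}\le\mu_*\int\frac{U^2}{|x|^2}\le\int|\nabla U|^2\le\lim\int|\nabla v_n|^2=1 .
\]
Equality holds throughout, and all the assertions follow.
\end{proof}

\subsection{Reduction to one bubble.}\label{setting}
Suppose, for a contradiction, that there are nontrivial solutions with $\mu_n\le\mu_*$ and $\nu_n\to\infty$. Take $v_n$ and $U$ from Lemma~\ref{first}. The functions $(L,x_0)\mapsto\int v_n^pU_{L,x_0}^{2-p}$ converge locally uniformly. By H\"older's inequality, their limit has a strict maximum at the parameters of $U$. So they have critical points $(L_n,x_n)$ converging to these parameters. We rescale once more to make $L_n=1$.

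From now on we omit the index $n$ and pass freely to subsequences. Constants do not depend on $n$. For the rest of this section, $u$, $W$ and $K$ refer to the rescaled variables, so that
\begin{equation}\label{req}
-\e^2(\Delta u+\mu Wu)+u=K|u|^{p-2}u,\qquad W=\frac1{\sigma^2+|x|^2},\qquad\e=\frac\sigma\nu,\qquad\sigma\to0 .
\end{equation}
Identity \eqref{Poh} and Lemma~\ref{tail} keep their form. We now write $U=U_{1,x_n}$, where $x_n\to0$, and note that
\[
\e^2W\le\nu^{-2},\qquad|\Delta U|\le CWU,\qquad|\nabla U|\le CU/|x| .
\]
We put
\[
v=|u|,\quad w=v-U,\quad z=(v-2U)_+,\quad f=v/U,\quad h=f^p-1,\quad\mathrm d\omega=U^2\ud x .
\]
Then $f\to1$ in $\omega$-measure, and the quantities
\[
E=\int|\nabla w|^2,\qquad\delta=\int|h|\ud\omega,\qquad d=\int W\min\{|f-1|,1\}\ud\omega
\]
tend to $0$.

Let $\cK g=U^{p-2}I_\alpha*(U^pg)$, so that $\cK1=1$ and $k:=KU^{p-2}=1+\cK h$. As in \cite{Lieb}, we pass to the sphere $\mathbb S^N$ by
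\[
\xi=\frac{(2(x-x_n),\,|x-x_n|^2-1)}{1+|x-x_n|^2}.
\]
There $\omega$ is a fixed multiple of the surface measure, and $\cK$ has kernel $c|\xi-\xi'|^{-2\beta}$. In particular $\cK$ is symmetric, and it is compact from measures to $L^1(\omega)$. By the Funk--Hecke formula (see \cite{FL}), its eigenvalue on spherical harmonics of degree $l$ is $\gamma_l=\prod_{j=0}^{l-1}\frac{j+\beta}{j+N-\beta}$. This sequence is strictly decreasing, and $\gamma_1=(2-p)/p$. The critical point condition that defines $U$ reads
\begin{equation}\label{orth}
\int h\,\xi\ud\omega=0 .
\end{equation}
The functions $\min\{f,3\}^p$ are bounded and tend to $1$ in measure, so their images under $\cK$ tend to $1$ uniformly. As $v\le3z$ on $\{f>3\}$, we have, uniformly in $\RN$,
\begin{equation}\label{Kb}
k\ge1-o(1),\qquad K\le(1+o(1))U^{2-p}+C\,I_\alpha*z^p .
\end{equation}

Finally let $P(\phi)=\int|\nabla\phi|^2-\mu_*|x|^2W^2\phi^2$ and $\Theta=\sigma^2\int W^2\ud\omega\ge c\sigma^2$. Since $|x|^{-2}-|x|^2W^2\ge2\sigma^2W^2$, \eqref{Poh} and \eqref{HU} give
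\begin{equation}\label{PU}
P(v)\le0,\qquad P(U)\ge2\mu_*\Theta .
\end{equation}
In particular $E>0$. Put $\rho=\int z^pU^{2-p}\le\delta$ and
\[
\ell=\min\{E^{-1/2},\rho^{-1/\beta}\}\to\infty .
\]
The next lemma says that $z$ is no larger than a second bubble of scale $\ell$.

\begin{lemma}\label{decay}
For $\sigma\le r\le\ell$ we have
\[
\int_{B_r}z^2+\int_{B_r}(I_\alpha*z^p)^q\le C(r/\ell)^N,\qquad\int_{B_r}Wz^2\le Cr^{N-2}\ell^{-N}.
\]
\end{lemma}

\begin{proof}
Let $H=I_\alpha*z^p$ and $Z(r)=\|z\|_{L^2(B_r)}$. Since $z\le|w|$, Hardy's inequality gives $Z(r)\le Cr/\ell$.

For $r\ge\sigma$, let $\zeta=e^{-|x|/r}$ and test \eqref{req} with $\sgn(u)\zeta^2z$. We have
\[
\int\nabla v\cdot\nabla(\zeta^2z)\ge-\int|\nabla\zeta|^2z^2-2\int\zeta^2z\,\Delta U\ge-C\sigma^{-2}\int\zeta^2vz,
\]
and so $(1-C\nu^{-2})\int\zeta^2vz\le\int\zeta^2Kv^{p-1}z$. Where $z>0$ we have $U^{2-p}\le2^{p-2}v^{2-p}$, with $2^{p-2}<1$. By \eqref{Kb} and Young's inequality, $\int\zeta^2vz\le C\int\zeta^2H^{1/(2-p)}z$. As $z\le v$, it follows that
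\begin{equation}\label{ZH}
Z(r)^2\le C\int e^{-2|x|/r}H^q .
\end{equation}

Let $M=\sup_{r\ge\sigma}(\ell/r)^\beta Z(r)^{2-p}$, which is finite, and fix $t\in(0,1)$. Then
\[
Z(r)^p\le CM(r/\ell)^{\beta+2p-2}\quad(\sigma\le r\le t\ell),\qquad Z(r)^p\le C_t(r/\ell)^{\beta+2}\quad(r\ge t\ell).
\]
We sum the first bound dyadically up to $t\ell$, and use $\rho\le\ell^{-\beta}$ beyond. As soon as $t\ell\ge1$, this gives $\int_{|y|>\sigma}z^p|y|^{-2\beta}\le C(t^{2p-2}M+1)\ell^{-\beta}$. By \eqref{HLSloc},
\[
\|H\|_{L^q(B_r)}\le(Ct^{2p-2}M+C_t)(r/\ell)^\beta(1+r/\ell)^2\qquad\text{for all }r\ge\sigma .
\]
We insert this in \eqref{ZH} for $r\le\ell$, and use $Z(r)\le Cr/\ell$ and $2-p<\beta$ for $r\ge\ell$. This yields $M\le Ct^{2p-2}M+C_t$, so $M\le C$ if $t$ is small. The first estimate follows. The second follows from the first by a dyadic sum, since $N>2$.
\end{proof}

If there is significant mass at the scale $\ell$, we cut it away. Its interaction with $U$ has a favourable sign by Lemma~\ref{locPoh}.

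\begin{lemma}\label{cut}
There are $R\in\{\sqrt\ell,\infty\}$, $b\ge0$, and a function $0\le\eta\le1$ equal to $1$ in $B_R$ and to $0$ outside $B_{2R}$, such that, with $\cE=\int|\nabla(\eta v-U)|^2+\Theta+b$,
\begin{equation}\label{cuteq}
P(\eta v)+b\le0,\qquad\int_{B_{2R}}Wz^2+\min\{R,\ell\}^{-N}=o(\cE).
\end{equation}
Moreover $\cE\le Cd$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} Assume $\rho\ell^\beta\to0$, so that $E=\ell^{-2}$. We take $R=\infty$, $\eta=1$ and $b=0$. By \eqref{PU}, it suffices to show that $\int Wz^2=o(E)$. For $s>1$ and $t>0$, Lemmas~\ref{decay} and~\ref{tail} give
\[
\int_{|x|<\ell/s}Wz^2\le Cs^{2-N}E,\qquad\int_{|x|>s\ell}Wz^2\le(Ct+C_ts^{-2})E .
\]
The functions $\ell^{N/2}z(\ell\,\cdot)$ are bounded in $L^{2N/(N-2)}$, because $z\le|w|$. They tend to $0$ in $L^p(B_s\setminus B_{1/s})$, because $\rho\ell^\beta\to0$. Hence they tend to $0$ in $L^2(B_s\setminus B_{1/s})$, and the remaining annulus contributes $o(E)$. We let $s\to\infty$ and then $t\to0$.

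\textbf{Case 2.} Assume $\rho\ge c\ell^{-\beta}$. We take $R=\sqrt\ell$, $b=\ell^{-\beta}$ and $\eta=\eta_0(\cdot/R)$, with $\eta_0$ a fixed smooth radially nonincreasing cutoff. As $\ell^{-N/2}=o(b)$, the second part of \eqref{cuteq} follows from Lemma~\ref{decay}. The same lemma gives
\[
\int_{B_{2R}}z^pU^{2-p}\le C\sum_{1\le2^j\le4R}2^{-j\beta}(2^j/\ell)^{Np/2}\le Cb\,(R/\ell)^\alpha=o(b).
\]
So most of $\rho$ comes from $|y|>2R$, and
\[
\cI(\eta^2)\ge c\int_{B_1}v^p\int_{|y|>2R}v^p|y|^{-2\beta}\ge cb .
\]
By Lemma~\ref{decay} and \eqref{Kb}, $\int_{A_R^*}(u^2+K^q)\le C\ell^{-N/2}$. Caccioppoli's inequality for \eqref{req} then gives $\e^2\int_{A_R}|\nabla u|^2\le C\ell^{-N/2}$. Testing \eqref{req} with $\Phi_{\eta^2}$ and integrating by parts, we get
\[
\e^2\int\eta^2\bigl(|\nabla u|^2-\mu|x|^2W^2u^2\bigr)+\cI(\eta^2)=O\Bigl(\int_{A_R}u^2+\e^2|\nabla u|^2\Bigr)=o(b).
\]
Since $\mu\le\mu_*$ and $\e\to0$, we obtain $\e^2P(\eta v)\le-cb+o(b)\le-\e^2b$. So \eqref{cuteq} holds in both cases.

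For the last claim, let $\hat w=\eta v-U$. Expanding $P(U+\hat w)$ and using \eqref{PU} and \eqref{cuteq}, we find $\cE\le C\int W(U|\hat w|+\hat w^2)$. In $B_R$ we have $|\hat w|=U\min\{|f-1|,1\}+z$, and the minimum equals $1$ where $z>0$. Outside $B_R$ we have $|\hat w|\le U+\eta z$. Hence
\[
\cE\le Cd+C\int_{B_{2R}}Wz^2+CR^{-N-2}=Cd+o(\cE).\qedhere
\]
\end{proof}

\subsection{Linearization.}
We conclude with a spectral argument in the spirit of \cite{BE}. It has to be carried out in $L^1(\omega)$, because $w$ need not be small in $L^2$.

\begin{proof}[Proof of Theorem \ref{T2}]
In view of Theorem~\ref{T1}, it suffices to reach a contradiction in the setting of Section~\ref{setting}. Let $\tau=\delta+d\to0$. By Lemma~\ref{cut}, $0<c\sigma^2\le\cE\le C\tau$. We shall prove that $\delta=o(\tau)$ and $d=o(\tau)$, which is absurd.

Since $U\nabla f=\nabla w-w\nabla U/U$, Hardy's inequality gives
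\begin{equation}\label{gradf}
\int|\nabla f|^2\ud\omega\le CE,\qquad\int_{B_R}|\nabla f|^2\ud\omega\le C\cE\le C\tau .
\end{equation}
Hence, for $\zeta=1$ and for $\zeta=W$,
\begin{equation}\label{err}
\e^2\int\zeta(|\nabla f|^2+W)\ud\omega\le\frac C{\nu^2}\Bigl(\int_{B_1}|\nabla f|^2\ud\omega+\sigma^2E+\Theta\Bigr)=o(\tau).
\end{equation}
Let $\psi$ be bounded, with $U\psi\in H^1$ and $\psi=0$ on $\{f\le\frac14\}$. Then $\sgn(u)U\psi\in H^1$, and testing \eqref{req} with it gives
\begin{equation}\label{feq}
\int(f^{2-p}-k)f^{p-1}\psi\ud\omega=-\e^2\int\nabla f\cdot\nabla\psi\ud\omega+\e^2\int\Bigl(\mu W+\frac{\Delta U}U\Bigr)f\psi\ud\omega .
\end{equation}
Let $D=\{f<\frac13\}$, $D'=\{\frac13\le f\le\frac12\}$ and $S=\{\frac13\le f\le3\}$.

\medskip
\textbf{Step 1.} We show that $\omega(D)=o(\tau)$. Take $\psi=\chi_0(f)$ in \eqref{feq}, with $\chi_0\ge0$ smooth, supported in $[\frac14,\frac34]$ and equal to $1$ on $[\frac13,\frac12]$. Where $\psi\ne0$ we have $k-f^{2-p}\ge c$, by \eqref{Kb}. So the last term of \eqref{feq} can be absorbed, and $\omega(D')\le C\e^2E$.

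If $g\ge0$ vanishes on half of $B_1$ and $r\ge1$, then
\begin{equation}\label{L1}
\int_{B_r}\frac g{1+|x|}\ud\omega\le C\int_{B_r}|\nabla g|\ud\omega,\qquad\int_{B_1}Wg\ud\omega\le C\int_{B_1}W^{1/2}|\nabla g|\ud\omega .
\end{equation}
Indeed, the Poincar\'e and trace inequalities bound $\int_{B_1}g+\int_{\partial B_1}g$ by $C\int_{B_1}|\nabla g|$. One then applies the divergence theorem to $g|x|^{-2N-1}x$ in $B_r\setminus B_1$, where the term on $\partial B_r$ has the favourable sign, and to $gWx$ in $B_1$, where $\operatorname{div}(Wx)\ge(N-2)W$.

We use \eqref{L1} with $g=\min\{1,(3-6f)_+\}$ and $r=\min\{R,\ell\}\le E^{-1/2}$. By \eqref{gradf} and \eqref{cuteq},
\[
\omega(D)\le Cr\,\tau^{1/2}\omega(D')^{1/2}+Cr^{-N}\le C\tau^{1/2}\sigma/\nu+o(\tau)=o(\tau).
\]

\textbf{Step 2.} Fix $\phi\in C^\infty(\mathbb S^N)$ and let $f_0=1+\tau\phi$. We claim that, for $\zeta=1$ and $\zeta=W$,
\begin{equation}\label{Kato}
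\int_S\zeta|f-f_0|\ud\omega\le C\int\zeta|k-f_0^{2-p}|\ud\omega+o(\tau),
\end{equation}
with $C$ independent of $\phi$. We argue as in the proof of Kato's inequality. Let $0\le\chi\le1$ be smooth, supported in $[\frac14,4]$ and equal to $1$ on $[\frac13,3]$. Let $s(t)=\max\{-1,\min\{t,1\}\}$, and take $\psi=\zeta\chi(f)\,s(\nu(f-f_0)/\tau)$ in \eqref{feq}. Since $|\nabla\zeta|\le2\zeta W^{1/2}$ and $-\nabla f\cdot\nabla(f-f_0)\le|\nabla f_0|^2$, we have
\[
-\nabla f\cdot\nabla\psi\le C\zeta(|\nabla f|^2+W)+\zeta\nu\tau|\nabla\phi|^2 .
\]
By \eqref{err} and $\e^2\zeta\le\nu^{-2}$, the right-hand side of \eqref{feq} is at most $o(\tau)$. On the left-hand side,
\[
(f^{2-p}-f_0^{2-p})f^{p-1}\psi\ge c\,\zeta\chi(f)\bigl(|f-f_0|-\tau/\nu\bigr).
\]
As $\int\zeta\ud\omega\le C$, \eqref{Kato} follows.

\medskip
\textbf{Step 3.} We show that $\delta=o(\tau)$. The measures $\tau^{-1}h\,\omega$ are bounded. We may assume that they converge weakly to a measure $m$ on $\mathbb S^N$. Then $(k-1)/\tau\to\kappa:=\cK m$ in $L^1(\omega)$. Using \eqref{Kato} with $\zeta=1$ and with $\phi$ arbitrarily close to $\kappa/(2-p)$ in $L^1(\omega)$, we get $1_S(f-1)/\tau\to\kappa/(2-p)$ in $L^1(\omega)$. The ratio $h/(f-1)$ is bounded on $S$ and tends to $p$ in measure. With Step 1, this gives
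\[
1_Sh/\tau\to\kappa/\gamma_1\quad\text{and}\quad1_Dh/\tau\to0\qquad\text{in }L^1(\omega).
\]
On $\{f>3\}$ we have $0<hU^2\le9z^2$, and $\int_{B_2}z^2=o(\tau)$ by \eqref{cuteq}. So $\tau^{-1}1_{\{f>3\}}h\,\omega$ converges weakly to a measure $m_0\ge0$ carried by $\{\xi_{N+1}\ge\frac35\}$, and $m=\gamma_1^{-1}\kappa\,\omega+m_0$.

By \eqref{orth}, $\int\xi\ud m=0$. Therefore $\int\kappa\,\xi\ud\omega=\gamma_1\int\xi\ud m=0$, and so $\int\xi_{N+1}\ud m_0=0$. Hence $m_0=0$ and $\cK\kappa=\gamma_1\kappa$. Thus $\kappa$ is a spherical harmonic of degree one. It is orthogonal to all the $\xi_j$, so $\kappa=0$. All three parts of $h/\tau$ then tend to $0$ in $L^1(\omega)$.

\medskip
\textbf{Step 4.} We show that $d=o(\tau)$. Let $a=\min\{\alpha,1\}$. Since $a<2<N$, we have $\int|x-y|^{a-N}W(y)\ud y\le CW(x)^{1-a/2}$. Treating $W1_{B_1}$ and the bounded remainder separately, we deduce that $\cK W\le C(1+W^{1-a/2})\le tW1_{B_1}+C_t$ for every $t>0$. Also $|h|\le C\min\{|f-1|,1\}+9z^2/U^2$. By the symmetry of $\cK$, \eqref{cuteq} and Step 3,
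\[
\int W|k-1|\ud\omega\le t\int_{B_1}W|h|\ud\omega+C_t\delta\le Ct\tau+o(\tau).
\]
As $t$ is arbitrary, \eqref{Kato} with $\zeta=W$ and $\phi=0$ gives $\int_SW|f-1|\ud\omega=o(\tau)$. In particular $\int_{D'}W\ud\omega=o(\tau)$. The second inequality in \eqref{L1} and \eqref{gradf} now give
\[
\int_{D\cap B_1}W\ud\omega\le C\tau^{1/2}\Bigl(\int_{D'}W\ud\omega\Bigr)^{1/2}=o(\tau).
\]
Finally, the set $B_1\cap\{f>3\}$ contributes at most $\int_{B_1}Wz^2=o(\tau)$ to $d$, and $\RN\setminus B_1$ contributes at most $\delta=o(\tau)$. So $d=o(\tau)$, and we have the desired contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We use the variables $x=e^{Tt}\vartheta$, with $(t,\vartheta)\in\R\times\mathbb S^{N-1}$. We write $u=a|x|^{-(N-2)/2}\psi(t,\vartheta)$, where $a>0$ is chosen so that $\int\psi^2\ud t\ud\vartheta=1$. With $D\psi=(\partial_t\psi,T\nabla_\vartheta\psi)$ we have
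\[
\int\frac{u^2}{|x|^2}=a^2T,\qquad\int|\nabla u|^2-\mu_H\frac{u^2}{|x|^2}=\frac{a^2}T\int|D\psi|^2 .
\]
In this section $b=\nu^2W=1-|x|^2W=(1+e^{2T(t+1)})^{-1}$.

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The number $T^2(\lambda_k-\mu_H)$ is the $k$-th min-max value of
\[
\frac{\int|D\psi|^2+T^2(e^{2Tt}+\mu_Hb)\psi^2}{\int(1-b)\psi^2}.
\]
Test functions $\psi(t)\in C_c^\infty(-1,0)$ give the upper bound $k^2\pi^2$ in the limit. Conversely, as $T\to\infty$, a sequence with bounded numerator is precompact in $L^2$. Its limits depend only on $t$ and belong to $H_0^1(-1,0)$. Applying this to the first $k$ eigenfunctions gives the lower bound.

(ii) For $\mu<\lambda_k$ close to $\lambda_k$, the space $E^-$ does not depend on $\mu$, and $Q(\vp_k)=\lambda_k-\mu$ is small. So Lemma~\ref{link} applies with $u^+=\vp_k$.

(iii) Consider nontrivial solutions with $\nu_n\to0$, $\mu_n=\mu_H+\theta_n^2/T_n^2$ and $\theta_n\to\theta\ge0$. We must show that $\theta\in\{\pi,2\pi,\dots\}$. We keep the index only on $\psi_n$ and $\theta_n$. Identity \eqref{Poh} becomes
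\begin{equation}\label{Pohc}
\int|D\psi_n|^2+\mu T^2\int b(2-b)\psi_n^2=\theta_n^2 .
\end{equation}
In particular $\int_{t<-1}\psi_n^2=O(T^{-2})$ and $\int e(u)\le Ca^2T$.

\medskip
\textbf{Step 1.} There are $r_0$ and $C$ such that, for $r\ge r_0$, every solution with $\nu\le1$ and $\mu\le\mu_*$ satisfies
\[
\int_{A_r}\frac{u^2}{|x|^2}\le C\int\bigl|\nabla(|x|^{\frac{N-2}2}u)\bigr|^2|x|^{2-N}\min\Bigl\{\frac{|x|}r,\frac r{|x|}\Bigr\}.
\]
Otherwise there are solutions and radii $r\to\infty$ for which the integral on the right is negligible compared with the one on the left. Poincar\'e's inequality on the cylinder, with the weight $e^{-|s|}$ and $s=\log(|x|/r)$, then gives \eqref{good}. Lemma~\ref{blow} produces a bubble $U$ for which $|x|^{(N-2)/2}U$ is constant, and this is absurd.

Summing over dyadic radii gives $\int_{Tt>\log r_0}\psi_n^2=O(T^{-2})$. So, along a subsequence, $\psi_n$ converges strongly in $L^2$ and weakly in $H^1$ to a nonzero function $\psi=\psi(t)\in H_0^1(-1,0)$. The spherical means converge uniformly. Let $t_*=\sup\{t:\psi(t)\ne0\}$.

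\medskip
\textbf{Step 2.} We show that $-\psi''=\theta^2\psi$ in $(-1,t_*)$. Let $\psi(t_1)\ne0$ and $r=e^{Tt_1}$. Then $\int_{A_r}|u|^p\ge ca^pr^{p+\beta}$, and \eqref{loc} gives
\[
c(ar)^p\le r^\beta\int\frac{|u|^p}{(r+|y|)^{2\beta}}\ud y\le CTa^{2-p}r^{-p}.
\]
Since $\|u\|_{L^2(B_s)}\le asT^{1/2}$ for all $s$, \eqref{HLSloc} yields $\|K\|_{L^q(B_r)}\le CT^2a^{2-p}r^{-p}$. By H\"older's inequality,
\[
\bigl\||x|K|u|^{p-1}\bigr\|_{L^2(B_s)}\le CaT^3(s/r)^p\qquad\text{for }s\le r .
\]
Now test \eqref{eq} with $a|x|^{-(N-2)/2}\chi(t)$, where $\chi\in C_c^\infty(-1,t_1)$. The nonlinear term, the term $u$ and the term containing $b$ are all $O(a^2e^{-cT})$. What remains is $a^2T^{-1}\int(\partial_t\psi_n\chi'-\theta_n^2\psi_n\chi)$. Letting $n\to\infty$ and then $t_1\to t_*$ proves the claim.

Consequently $\psi$ is a nonzero multiple of $\sin(\theta(t+1))$ in $(-1,t_*)$, and $\theta(t_*+1)\in\{\pi,2\pi,\dots\}$. Moreover $\int\psi'^2=\theta^2\int\psi^2=\theta^2$. So \eqref{Pohc} implies that $D\psi_n\to(\psi',0)$ strongly in $L^2$.

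\medskip
\textbf{Step 3.} It remains to show that $t_*=0$. Let $\chi$ be smooth and nonincreasing from $1$ to $0$, with $\chi'\in C_c^\infty(-1,0)$, and let $\zeta(x)=\chi(t)$. We test \eqref{eq} with
\[
\Phi_\zeta-\zeta u=aT^{-1}|x|^{-\frac{N-2}2}\bigl(\chi\,\partial_t\psi_n+\tfrac1p\chi'\psi_n\bigr).
\]
Using Lemma~\ref{locPoh}, an integration by parts in $t$ and the strong convergence, we obtain
\begin{equation}\label{flux}
\mathcal F(\zeta):=\cI(\zeta)+\int\zeta\bigl(K|u|^p+\mu\nu^2W^2u^2\bigr)=\frac{a^2}{T^2}\Bigl(\frac12\int|\chi'|(\psi'^2+\theta^2\psi^2)+o(1)\Bigr).
\end{equation}
The term $\frac1p\chi'\psi_n$ leaves no trace on the right-hand side, by Step 2, because $\chi'\psi\in H_0^1(-1,t_*)$.

Suppose that $t_*<0$. Choose $\chi_1'$ supported in $(-1,t_*)$ and $\chi_2'$ supported in $(t_*,0)$. Then $\zeta_2=1$ on the support of $\zeta_1$, and $|\zeta_1(x)-\zeta_1(y)|\le C|x-y|/(|x|+|y|)$. Hence $\cI(\zeta_1)\le C\int\zeta_2K|u|^p$, and so $\mathcal F(\zeta_1)\le C\mathcal F(\zeta_2)$. But by \eqref{flux}, $T^2a^{-2}\mathcal F(\zeta_1)$ has a positive limit, while $T^2a^{-2}\mathcal F(\zeta_2)\to0$. This contradiction shows that $t_*=0$.
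\end{proof}

\section{Proof of Theorem \ref{T4}}

Here $\nu$ is fixed and $\mu_\nu<\mu_*$. Recall that $\mu_\nu<\mu^\nu$, and note that $c_{\mu_\nu,\nu}=c_\infty$.

\begin{lemma}\label{nonvan}
Nontrivial solutions $u_n$ with $\mu_n\to\mu_\nu$ cannot converge weakly to $0$ in $H^1(\RN)$.
\end{lemma}

\begin{proof}
Suppose that they do. Then $\e_n=\|\nabla u_n\|_2\to0$ by \eqref{Poh}, and $\|u_n\|_{L^2(B_r)}\le C\min\{r\e_n,1\}$. Fix $\gamma$ with $2-p<\gamma<\min\{p,\beta\}$. By \eqref{HLSloc},
\[
\|I_\alpha*|u_n|^p\|_{L^q(B_R)}\le C_R\e_n^\gamma=o(\e_n^{2-p}).
\]
So every $L^2_{\rm loc}$ limit $\tilde u$ of $u_n/\e_n$ solves $-\Delta\tilde u+\tilde u=\mu_\nu W\tilde u$, and $\int e(\tilde u)<\infty$. The right-hand side is in $L^2$, so $\tilde u\in H^1$. As $\mu_\nu<\lambda_1$, we get $\tilde u=0$. Thus \eqref{hyp} holds, and Lemma~\ref{first} gives $\mu_\nu=\mu_*$, a contradiction.
\end{proof}

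\begin{proof}[Proof of Theorem \ref{T4}]
Let $u_n$ be the positive ground states for $\mu_n\downarrow\mu_\nu$. They satisfy $Q_{\mu_n}(u_n)=G(u_n)\le c_\infty^{p/(p-1)}$, so they are bounded. By Lemma~\ref{nonvan}, they have a weak limit point $u\ne0$. It is a nonnegative solution for $\mu=\mu_\nu$, and $Q_{\mu_\nu}(u)/\|u\|_*^2=G(u)^{1-1/p}\le c_\infty$. So $c_{\mu_\nu,\nu}$ is attained and $u$ is a ground state. It is positive by the strong maximum principle.

By Lemma~\ref{nonvan} again, there is $s>0$ such that $\int Wu^2\ge2s$ for all minimizers of $c_{\mu_\nu,\nu}$. For $\mu\le\mu_\nu$ let
\[
c'_\mu=\inf\Bigl\{Q_\mu(u):G(u)=1,\ \int Wu^2\ge s\Bigr\}.
\]
Then $c'_\mu\ge c_\infty$, and $c'_\mu\to c_\infty$ as $\mu\uparrow\mu_\nu$. Let $u_\mu$ be a weak limit of a nonnegative minimizing sequence. Then $\int Wu_\mu^2\ge s$ and $g=G(u_\mu)\in(0,1]$. The Brezis--Lieb lemma for $G$ \cite[Lemma 9]{MVS} states that $G(v_n)-G(v_n-v)\to G(v)$ when $v_n$ is bounded in $L^2$ and $v_n\to v$ almost everywhere. It gives
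\[
c'_\mu-c_\infty(1-g)^{1/p}\ge Q_\mu(u_\mu)\ge\max\{(\mu^\nu-\mu_\nu)s,\ c'_\mu g^{1/p}\}.
\]
For $\mu$ near $\mu_\nu$, the first lower bound gives $g\ge g_0$ for a fixed $g_0>0$. If $g<1$, the second gives $c_\infty\le c'_\mu(1-g_0)^{1-1/p}$, which fails for $\mu$ near $\mu_\nu$. So $g=1$, and $u_\mu$ attains $c'_\mu$.

As $\mu\uparrow\mu_\nu$, the functions $u_\mu$ form a minimizing family for $c'_{\mu_\nu}=c_\infty$. By the same argument, their weak limit points are minimizers of $c_{\mu_\nu,\nu}$. Hence $\int Wu_\mu^2>s$ for $\mu$ near $\mu_\nu$. The additional constraint is then inactive, and a multiple of $u_\mu$ is a positive solution of \eqref{eq}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{CVZ} D. Cassani, J. Van Schaftingen and J. Zhang, \emph{Groundstates for Choquard type equations with Hardy--Littlewood--Sobolev lower critical exponent}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 1377--1400; arXiv:1709.09448.

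\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, Oper. Theory Adv. Appl. \textbf{219} (2012), 55--67.

\bibitem{GMYZ} F. Gao, V. Moroz, M. Yang and S. Zhao, \emph{Construction of infinitely many solutions for a critical Choquard equation via local Poho\v zaev identities}, arXiv:2206.14958.

\bibitem{JLX} T. Jin, Y. Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. \textbf{369} (2017), 109--151.

\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. \textbf{6} (2004), 153--180.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

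\bibitem{MM} S. Ma and V. Moroz, \emph{Asymptotic profiles for Choquard equations with combined attractive nonlinearities}, J. Differential Equations \textbf{412} (2024), 613--689.

\bibitem{MW} S. Ma and Y. Wang, \emph{Existence thresholds and limit profiles of ground states for lower critical Choquard equations with general nonlinearities}, arXiv:2603.01078.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: Hardy--Littlewood--Sobolev critical exponent}, Commun. Contemp. Math. \textbf{17} (2015), 1550005; arXiv:1403.7414 (whose numbering we use).

\bibitem{guide} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

\bibitem{VSX} J. Van Schaftingen and J. Xia, \emph{Groundstates for a local nonlinear perturbation of the Choquard equations with lower critical exponent}, J. Math. Anal. Appl. \textbf{464} (2018), 1184--1202.

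\bibitem{Willem} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\bibitem{ZDZZ} G. Zhu, C. Duan, J. Zhang and H. Zhang, \emph{Ground states of coupled critical Choquard equations with weighted potentials}, Opuscula Math. \textbf{42} (2022), 337--354.

\end{thebibliography}

\end{document}
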